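\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\Prob}{\mathbf P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}{\mathrm{av}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\hs}{\mathrm{hs}}
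\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vy}{{\bm y}}
\newcommand{\vu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bS}{\mathbf R}
\newcommand{\bG}{\mathbf G}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\rl}{\bm 1_{\beta=1}}

\title[Multi-resolvent local laws with Gaussian tails]{Multi-resolvent local laws for Wigner matrices with Gaussian tails down to the microscopic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Local law, Wigner matrix, characteristic flow}

\begin{document}
\begin{abstract}
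We prove Gaussian tail bounds for alternating products of resolvents of a Wigner matrix and deterministic matrices. They remove the factor $N^\epsilon$ from the multi-resolvent local laws of Cipolloni, Erd\H os and Schr\"oder and extend these laws from spectral scales $\eta\ge N^{-1+\epsilon}$ to $\eta\ge1/N$. The estimates hold throughout the spectrum, for any number of traceless matrices, and under the original moment assumptions. The main ingredient is a bound on the operator norm of such products that loses only a constant.
\end{abstract}
\maketitle

\section{Introduction}

The resolvent $G(z)=(W-z)^{-1}$ of an $N\times N$ Wigner matrix is nearly deterministic once $\eta=|\Im z|$ is much larger than $1/N$, the eigenvalue spacing in the bulk. Such \emph{local laws} are available in averaged, entrywise and isotropic form~\cite{ESY,EYY,KY13}. Questions about eigenvectors and time evolution require the same information for \emph{chains}
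\[
G(z_1)B_1G(z_2)\cdots B_{k-1}G(z_k)
\]
with deterministic matrices $B_j$, called observables. Cipolloni, Erd\H os and Schr\"oder identified the deterministic approximation $M$ of a chain in~\cite{CES-T}. In~\cite{CES} they proved that, if $a$ of the bounded matrices $B_1,\dots,B_k$ are traceless, then with very high probability
\begin{equation}\label{old}
\bigl|\br{(G(z_1)B_1\cdots G(z_k)-M)B_k}\bigr|\le\frac{N^\epsilon}{N\eta^{k-a/2}},\qquad N^{-1+\epsilon}\le\eta:=\min_j|\Im z_j|\le1,
\end{equation}
together with an isotropic counterpart. Here $\br{\cdot}=N^{-1}\Tr$. The gain of $\sqrt\eta$ for each traceless matrix is their $\sqrt\eta$-rule.

Later work refined the dependence on the observables by using Hilbert--Schmidt and Schatten norms~\cite{CES-R,CEH2}, tracked the density of states at the edge~\cite{CEH1}, and treated band matrices~\cite{YY,ER}. These results retain both occurrences of $\epsilon$ in~\eqref{old}. We remove both. For $\eta\ge1/N$ and $1\le t\le \min\{N\eta,D\log N\}$ we show that
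\begin{equation}\label{new}
\Prob\Bigl(\bigl|\br{(G(z_1)B_1\cdots G(z_k)-M)B_k}\bigr|>\frac{C\sqrt t}{N\eta^{k-a/2}}\Bigr)\le e^{-t}.
\end{equation}
Theorem~\ref{thm:main} also covers $t>N\eta$ and the isotropic law. In particular, all moments of the rescaled error are bounded down to $\eta=1/N$. For $\eta\ge(\log N)/N$, the factor $N^\epsilon$ in~\eqref{old} becomes $C\sqrt{\log N}$.

\subsection{The role of the factor $N^\epsilon$}
Because of this factor, \eqref{old} does not describe spectral windows containing a bounded or a logarithmic number of eigenvalues. For the trace of one resolvent, these scales are well studied. Moment bounds without logarithmic corrections were obtained in~\cite{CMS,GNT}, and Gaussian tails for $\beta$-ensembles in~\cite{BMP}; see also the optimal rigidity estimates in~\cite{BLZ}. Our concern is with longer chains. For these, the limiting moments of the averaged error can be read off from central limit theorems such as~\cite{Reker}, and higher cumulants of resolvent traces are computed in~\cite{EK}. Those results concern fixed moments on scales polynomially larger than $1/N$.

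The obstacle for chains is the hierarchy in their length. The fluctuation of a chain of length $k$ is governed by chains of length $2k$. The known proofs return from $2k$ to $k$ by a reduction inequality, which loses powers of $N\eta$ and replaces some $G$ by $|G|$. The latter step costs a factor $\log(1/\eta)$, which is not affordable when $N\eta$ is bounded. Henheik and Knowles~\cite[Section 1.2]{HK}, who prove optimal eigenstate thermalisation by a relabelling argument, point out that this hierarchy has only been closed up to $N^\epsilon$. They suggest that chains of $N$-dependent length might be needed to do better. We use only chains of bounded length and no reduction inequality.

\subsection{Strategy of the proof}
We follow the outline of the zigzag strategy~\cite{CES-M,CEH1,CEH2}. We first add a Gaussian component and move the spectral parameters along characteristics, as in~\cite{HL,vSW,BF}. Then we remove this component by comparison. The law~\eqref{old} is used only where a power of $N$ can be spared.

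The new step is to control chains in \emph{operator norm}. It\^o's formula cuts a chain at a resolvent, and both pieces keep a copy of that resolvent. The pieces are again chains and are no longer than the original one. Their operator norms, Hilbert--Schmidt norms and traces therefore satisfy a closed system of inequalities. To differentiate the first two quantities we combine them into one smooth norm $\nu(Y)$, defined by
\[
\Tr\frac{Y^*Y}{\nu(Y)^2-Y^*Y}=n,
\]
where $n$ is the number of eigenvalues in the relevant window. The fluctuations of $\log\nu$ along the flow have variance $\cO(1/n)$. The only term of its drift that is not integrable in time is cancelled exactly by the normalisation of the chain. This gives size bounds that fail with probability $\cO(e^{-n})$. With these bounds the local law becomes a linear problem, solved by induction on $k$.

The definition of $\nu$ is modelled on the barrier function of Batson, Spielman and Srivastava~\cite{BSS}. Our estimate of its Hessian plays the role of the norm bound for free stochastic integrals~\cite{BS}; related uses of resolvents and barriers in matrix concentration appear in~\cite{BBvH,WLZ}. Estimating the pieces of a chain by Schwarz inequalities at a doubled resolvent is also a feature of~\cite{YY}. The comparison uses moment matching~\cite{TV} and the interpolation of~\cite{KY17}, with multiplicative errors in the spirit of~\cite{BL,BLZ}.

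\subsection*{Notation and conventions}
We write $\|Y\|$, $\|Y\|_F$ and $\|Y\|_\tr$ for the operator, Frobenius and trace norms, and $\|Y\|_\hs=N^{-1/2}\|Y\|_F$. The vectors $\vx,\vy$ are deterministic unit vectors, and $g_z(x)=(x-z)^{-1}$. Constants in $\lesssim$ and $\sim$ may depend on the fixed parameters of the statement and on the $C_q$ below, but not on $N$, $t$, $p$, the observables or the spectral parameters. We always take $N$ large. For a random variable, $X\lesssim_pb$ means $\|X\|_{L^p}\lesssim b$. An event has \emph{very high probability} if its complement has probability $\cO(N^{-D})$ for every $D$. We write $X\prec b$ if $|X|\le N^\epsilon b$ with very high probability for every $\epsilon>0$.

\section{Main results}

\begin{definition}\label{def:W}
A Wigner matrix $W=(w_{ab})$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with independent centred entries for $a\ge b$. The entries below the diagonal are identically distributed with $\E|w_{ab}|^2=1/N$, and with $\E w_{ab}^2=0$ if $\beta=2$. The diagonal entries are identically distributed with variance $2/(\beta N)$. For every $q$ we assume $\E|\sqrt Nw_{ab}|^q\le C_q$.
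\end{definition}

This is the model of~\cite{CES}. Let $\mu$ be the semicircle law on $[-2,2]$ and $G_j=G(z_j)$. The deterministic approximation of a chain is
\begin{equation}\label{M}
M(z_1,B_1,\dots,B_{k-1},z_k)=\sum_{\pi\in\mathrm{NC}[k]}\mathrm{pTr}_{\pi^c}(B_1,\dots,B_{k-1})\prod_{S\in\pi}m_\circ[S].
\end{equation}
The sum runs over non-crossing partitions, and $\pi^c$ is the Kreweras complement. The $m_\circ[S]$ are the free cumulants associated with the moments $\int\prod_{j\in S}g_{z_j}\dd\mu$. The partial trace multiplies the $B_j$ within each block of $\pi^c$ and takes the normalised trace of each product, except for the block containing $k$. We study the errors
\begin{align*}
\Delta^\av&=\br{(G_1B_1\cdots B_{k-1}G_k-M(z_1,\dots,z_k))B_k},&&k\ge1,\\
\Delta^\iso&=\br{\vx,(G_1B_1\cdots B_kG_{k+1}-M(z_1,\dots,z_{k+1}))\vy},&&k\ge0,
\end{align*}
where $\|B_j\|\le1$ and $a$ of the $B_j$ are traceless. With $\eta=\min_j|\Im z_j|$ and $d=\min_j\dist(z_j,[-2,2])$, put
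\[
\cE^\av=\begin{cases}N^{-1}\eta^{-k+a/2},&d\le1,\\ N^{-1}d^{-k-1},&d>1,\end{cases}\qquad
\cE^\iso=\begin{cases}N^{-1/2}\eta^{-k+a/2-1/2},&d\le1,\\ N^{-1/2}d^{-k-2},&d>1.\end{cases}
\]
We use two earlier results. The first is that the spectrum of $W$ lies within $N^{-1/2}$ of $[-2,2]$ with very high probability~\cite[Theorem 7.6]{EKYY}. The second is the theorem that we improve.

\begin{theorem}[{\cite[Theorems 2.3, 2.5 and Lemma 2.4]{CES}}]\label{thm:old}
Fix $\epsilon>0$. If $\eta\ge N^{-1+\epsilon}$ and $|z_j|\le N^{100}$, then $\Delta^\av\prec\cE^\av$ and $\Delta^\iso\prec\cE^\iso$. Moreover, $\|M(z_1,B_1,\dots,B_k,z_{k+1})\|\lesssim\eta^{-k+a/2}$ for all $0<\eta\lesssim1$.
\end{theorem}

On the macroscopic scale the isotropic law feels the tails of single entries. We measure these by
\begin{equation}\label{Theta}
\Theta=\min\Bigl\{N^\epsilon,\ \max_{a,b}\max_{1\le q\le t+2}q^{-1/2}\|\sqrt Nw_{ab}\|_{L^q}\Bigr\}.
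\end{equation}

\begin{theorem}[Multi-resolvent local law with Gaussian tails]\label{thm:main}
Fix $k$ and $D,\epsilon>0$. There is a constant $C$ such that the following holds for every Wigner matrix with $N\ge C$, all spectral parameters with $\eta\ge1/N$, and all $1\le t\le D\log N$. With probability at least $1-e^{-t}$,
\begin{align}
|\Delta^\av|&\le C\sqrt t\,\Bigl(1+\frac t{N\eta}\Bigr)^C\cE^\av,\label{mainav}\\
|\Delta^\iso|&\le C\sqrt t\,\Bigl(1+\frac t{N\eta}\Bigr)^C(1+\sqrt\eta\,\Theta)\,\cE^\iso.\label{mainiso}
\end{align}
If $d>1$, then $\eta$ is to be replaced by $1$ on the right hand sides.
\end{theorem}

The factor $1+\sqrt\eta\,\Theta$ is bounded if $\eta\le N^{-2\epsilon}$, if $t$ is bounded, or if the entries are sub-Gaussian.

\begin{corollary}\label{cor}
Restrict the spectral parameters to $|z_j|\le N^{100}$.
\begin{enumerate}
\item For every fixed $p$ we have $\|\Delta^\av\|_{L^p}\le C\cE^\av$ and $\|\Delta^\iso\|_{L^p}\le C\cE^\iso$, uniformly in $\eta\ge1/N$.
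\item With probability at least $1-N^{-D}$, the bound $|\Delta^\av|\le C\sqrt{\log N}\,\cE^\av$ holds simultaneously for all spectral parameters with $\eta\ge(\log N)/N$. The same is true for $\Delta^\iso$ if $\eta\le N^{-\epsilon}$ or the entries are sub-Gaussian.
\end{enumerate}
\end{corollary}

\begin{remark}[Optimality]
The powers of $N$ and $\eta$ are those of~\cite{CES}, where their optimality is discussed. Each of the other factors is needed already for $k=0$. In (a) and (b) let $W$ be a GUE matrix, $z=\ii\eta$ with $C/N\le\eta\le1/C$, and $1\le s\le N/2$.

(a) \emph{The factor $\sqrt t$.} Given $G_{11}$, the vector $(G_{j1})_{j\ge2}$ is uniform on a sphere of squared radius $\Im G_{11}/\eta-|G_{11}|^2$. This is $\gtrsim1/\eta$ with probability at least $1/2$. Hence $|G_{21}|\gtrsim\sqrt{s/(N\eta)}$ with probability at least $e^{-2s}/2$.

(b) \emph{The threshold $t\sim N\eta$.} With probability at least $1/2$ we have $\|G\|^2\ge\br{|G|^4}/\br{|G|^2}\gtrsim\eta^{-2}$. The eigenvector realising $\|G\|$ is uniform and independent of the spectrum. So $\Im G_{11}\gtrsim s/(N\eta)$ with probability at least $e^{-2s}/2$, and the tail is not Gaussian for $s\gg N\eta$.

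(c) \emph{The dependence on the entries.} By Proposition~\ref{prop:comp} below, $G_{12}(\ii)$ is a constant multiple of $w_{12}$ plus a term with Gaussian tails on the scale $N^{-1/2}$. Some factor such as $\Theta$ is thus unavoidable when $\eta\sim1$.

We do not optimise the exponent of $1+t/(N\eta)$. As in~\cite{CES}, observables are measured in operator norm, so for observables of small rank our bounds do not supersede those of~\cite{CEH2}.
\end{remark}

\section{Proof of the multi-resolvent local law}\label{sec:proof}

Until Appendix~\ref{app:far} we assume $|z_j|\le3$ and use the $d\le1$ expressions for $\cE^\av$ and $\cE^\iso$. This section states three propositions and derives Theorem~\ref{thm:main} from them.

\subsection{Matrices with a Gaussian component}
Let $H_\tau$, $\tau_0\le\tau\le1$, be a matrix Brownian motion whose increments over a time $s$ are $\sqrt s$ times GOE/GUE matrices. We consider two initial conditions:
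\begin{itemize}
\item[(G)] $\tau_0=0$ and $H_{0}=0$, so that $H_1$ is Gaussian;
\item[(D)] $\tau_0=1-T$ and $H_{\tau_0}=\sqrt{\tau_0}\,W'$, where $W'$ is a Wigner matrix and $T=N^{-\delta_1}$ with a small fixed $\delta_1>0$.
\end{itemize}
At time $\tau$, resolvents are those of $H_\tau$. The matrix $M$ and the Stieltjes transform $m=m_\tau(z)$ are formed with the semicircle law $\mu_\tau$ of variance $\tau$. We define
\[
\eta(z)=|\Im z|,\quad\rho(z)=|\Im m|,\quad\sigma(z)^2=\frac{\rho(z)}{\eta(z)}=\int|g_z|^2\dd\mu_\tau,\quad\theta(z)=\sigma(z)^{-2},\quad\ell(z)=\eta(z)\rho(z).
\]
A subscript $j$ means evaluation at $z_j$. From $-1/m=z+\tau m$ we get $|m|^{-2}=\theta(z)+\tau$.

We call $z$ \emph{admissible} at time $\tau$ if $|z|\le1/c$ and $\theta(z)\ge c(1-\tau)$. Then
\begin{equation}\label{basic}
|m|\sim1,\qquad 1\lesssim\sigma(z)^2\lesssim1/\eta(z),\qquad\eta(z)^2\lesssim\ell(z)\lesssim\eta(z).
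\end{equation}
Our statements hold for any fixed $c>0$. The proofs decrease $c$ a number of times that depends only on $k$, and we do so without comment.

\begin{lemma}[Initial condition]\label{lem:init}
Put $\gamma=1$ in case \textup{(G)} and $\gamma=T^{-C_1}$ in case \textup{(D)}, with a suitable $C_1=C_1(k)$. With very high probability the following holds at time $\tau_0$. Every chain $K$ with at most $k+4$ resolvents, admissible parameters, and observables among $I$, $B_j-\br{B_j}$ and their adjoints satisfies
\[
\|K\|\lesssim\gamma,\qquad|\br{(K-M)B}|\lesssim\gamma/N,\qquad|\br{\vu,(K-M)\vv}|\lesssim\gamma/\sqrt N
\]
for any such observable $B$ and $\vu,\vv\in\{\vx,\vy\}$.
\end{lemma}

The proof is in Appendix~\ref{app:add}. In the next two propositions and their proofs we condition on an $H_{\tau_0}$ with this property. The letters $A_j$ denote traceless observables from this list, and $k$ denotes the length of the chain at hand. Let $\alpha\in(0,1/4]$ be the exponent from Lemma~\ref{lem:single}. We take $\delta_1$ so small that $\gamma\le N^{\alpha/4}$, and set $\eta_*=\gamma^{-1/\alpha}/4\ge N^{-1/2}$. An exponent $p\ge2$ is \emph{moderate} if $p\le(\log N)^C$ for some fixed $C$. Given $p$ and $\eta\in[1/N,\eta_*]$, we write
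\[
\fw=\Bigl(1+\frac p{N\eta}\Bigr)^C,\qquad\widehat\sigma_j=\sigma_j+\frac{p^{1/4}}{\sqrt N\eta_j},\qquad\widetilde\sigma_j=\sigma_j+\frac{\sqrt\eta}{\eta_j}.
\]
The exponent in $\fw$ may increase from line to line. If $\eta_j\gtrsim\eta$, then $\widetilde\sigma_j\lesssim\eta_j^{-1/2}$.

\begin{proposition}[Size of a chain]\label{prop:size}
Let $\tau\in[\tau_0,1]$ and $\eta\in[1/N,\eta_*]$, and let $p$ be moderate. Let $z_j$ be admissible with $\eta_j\gtrsim\eta$, and let $K=G_1A_1\cdots A_aG_k$, where $a=k-1$. For $a\ge1$,
\begin{equation}\label{size}
\br K\lesssim_p\fw\,\widehat\sigma_1\widehat\sigma_k\eta^{1-a/2},\qquad\|K\|_\hs\lesssim_p\fw\,\widehat\sigma_1\widetilde\sigma_k\eta^{(1-a)/2},\qquad\|K\|\lesssim_p\fw\,\widetilde\sigma_1\widetilde\sigma_k\eta^{-a/2}.
\end{equation}
For $a\ge0$ and $\vv\in\{\vx,\vy\}$,
\begin{equation}\label{sizev}
\|K\vv\|\lesssim_p\fw\Bigl(\sigma_1+\frac{\sqrt{p/N}}{\eta_1}\Bigr)\eta^{-a/2}.
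\end{equation}
\end{proposition}

\begin{proposition}[Local law with a Gaussian component]\label{prop:flow}
Under the same assumptions,
\begin{equation}\label{flowlaw}
\br{(K-M)A_k}\lesssim_p\frac{\fw\sqrt p}{N\eta^{k/2}},\qquad\br{\vx,(K-M)\vy}\lesssim_p\frac{\fw\sqrt p}{\sqrt{N\eta}\,\eta^{a/2}}.
\end{equation}
For general observables, the errors of $H_1$ satisfy $\Delta^\av\lesssim_p\fw\sqrt p\,\cE^\av$ and $\Delta^\iso\lesssim_p\fw\sqrt p\,\cE^\iso$. This holds for $1/N\le\min_j\eta_j\le\eta_*$ in case \textup{(D)} and for all $\min_j\eta_j\ge1/N$ in case \textup{(G)}.
\end{proposition}

\subsection{General Wigner matrices}
We write $X=\cO_p(b)$ if for every $D$ there is a decomposition $X=X'+X''$ with $X'\lesssim_pb$ and $\E|X''|\le N^{-D}b$. The first constant may depend on $D$. This relation is preserved under sums and integrals over parameters. For a subchain $K$ with $j$ observables, $a'$ of them traceless, set $\widehat K=\eta^{j-a'/2}K$ and $\widehat M=\eta^{j-a'/2}M$. Then $\|\widehat M\|\lesssim1$. The part of $\Delta^\iso/\cE^\iso$ that is linear in $W$ is described by
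\[
Y_\lin=-\sqrt{N\eta}\sum_{i=1}^{k+1}\br{\vx,\widehat M_{[1,i]}W\widehat M_{[i,k+1]}\vy},
\]
where $[i,j]$ denotes the subchain from the $i$-th to the $j$-th resolvent.

\begin{proposition}[Comparison]\label{prop:comp}
For any Wigner matrix, $\eta\ge1/N$ and $2\le p\lesssim\log N$,
\[
\Delta^\av/\cE^\av=\cO_p(\fw\sqrt p),\qquad\Delta^\iso/\cE^\iso-Y_\lin=\cO_p(\fw\sqrt p).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
Let $p\in[t,t+2]$ be even. The variable $Y_\lin/\sqrt\eta$ is a linear form in the entries of $\sqrt NW$ whose coefficients have bounded $\ell^2$ norm. Symmetrise the entries and compare the $p$-th moment term by term with that of a Gaussian form. This bounds the $L^p$ norm by $C\sqrt p$ times the maximum in~\eqref{Theta}. The same argument with fixed $p$ gives $Y_\lin\prec\sqrt\eta$. Hence $Y_\lin=\cO_p(\sqrt{p\eta}\,\Theta)$, and
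\begin{equation}\label{final}
\Delta^\av=\cO_p(\fw\sqrt p\,\cE^\av),\qquad\Delta^\iso=\cO_p\bigl(\fw\sqrt p\,(1+\sqrt\eta\,\Theta)\cE^\iso\bigr).
\end{equation}
Appendix~\ref{app:far} extends~\eqref{final} to all spectral parameters, and Markov's inequality gives the theorem. Part (1) of the corollary follows from~\eqref{final} and the deterministic bound $|\Delta|\le N^C\cE$. For part (2), apply the theorem with $t=C\log N$ on a grid of polynomial size and use Lipschitz continuity.
\end{proof}

\section{Proof of the size bounds, Proposition~\ref{prop:size}}

\subsection{Preliminaries}
Fix a final time $\tau_1$. The characteristic ending at an admissible $z$ is $z(\tau)=z+(\tau_1-\tau)m_{\tau_1}(z)$, $\tau\le\tau_1$. It consists of admissible points, and $m$ and $\rho$ are constant along it. Moreover
\[
\theta(\tau)=\theta(\tau_1)+\tau_1-\tau,\qquad\eta(\tau)=\rho\,\theta(\tau),\qquad\ell(\tau)=\rho^2\theta(\tau).
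\]
Put $\delta(\tau)=(\theta(\tau_1)/\theta(\tau))^{1/2}\le1$. For any characteristics $z_i,z_j$ and fixed $s>0$,
\begin{equation}\label{int}
\int\sigma_j^2\delta_j^s\,\dd\tau\lesssim1,\qquad\int\sigma_j^2\eta_j^{-s}\,\dd\tau\lesssim\eta_j(\tau_1)^{-s},\qquad\int\sigma_i\sigma_j\delta_j\,\dd\tau\le\pi.
\end{equation}
The last bound uses $\sigma_i\le(\tau_1-\tau)^{-1/2}$. Let $X_j=\br{G_j}-m_j$. Along characteristics, It\^o's formula reads
\begin{equation}\label{ito}
\begin{split}
\dd K=-\sum_iK_{[1,i]}\,\dd H\,K_{[i,k]}+\Bigl[&\sum_iX_iK_{[1,i]}K_{[i,k]}+\sum_{i<j}\br{K_{[i,j]}}K_{[1,i]}K_{[j,k]}\\
&+\frac{\rl}N\sum_{i\le j}K_{[1,i]}K_{[i,j]}^tK_{[j,k]}\Bigr]\dd\tau.
\end{split}
\end{equation}
By the \emph{variation} of a semimartingale we mean the time derivative of its quadratic variation. The variation of $\int\Tr(U\dd H)$ is at most $2\|U\|_\hs^2$.

We use two operations on spectral parameters. The first is \emph{merging}:
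\begin{equation}\label{merge}
g_{z_i}g_{z_j}=\int g_w\,\lambda(\dd w),\qquad\|\lambda\|_{\mathrm{TV}}\lesssim\frac1{\max\{\eta_i,\eta_j\}},
\end{equation}
where $\lambda$ is supported in $\{|w-z_i|\le\eta_i/2\}\cup\{|w-z_j|\le\eta_j/2\}$. Indeed, let $\eta_i\ge\eta_j$. Use partial fractions if $|z_i-z_j|\ge\eta_i/4$, and Cauchy's formula on $|w-z_i|=\eta_i/2$ otherwise. The points $w$ are admissible, and $\eta(w),\sigma(w)$ are comparable to their values at the centre of the disc.

The second is \emph{lifting} to a level $\ell\le1/2$. As $z$ moves vertically away from $\R$, both $\ell(z)$ and $\theta(z)$ increase, and $\ell(z)\ge1/2$ once $\eta(z)\ge|\Re z|+2$. If $\ell_j\ge\ell$, let $z_j'=z_j$. Otherwise let $z_j'$ be the point on this vertical ray with $\ell(z_j')=\ell$. It is admissible and $\sigma_j'\le\sigma_j$. With $U_j=(z_j-z_j')G_j$ and $S_j=(z_j-z_j')(1+U_j)$, the resolvent identity gives
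\begin{equation}\label{lift}
G_j=(1+U_j)G_j'=G_j'+G_j'S_jG_j'.
\end{equation}
Since $\sigma_j'\eta_j'=\sqrt\ell$ whenever $z_j'\neq z_j$, we have
\begin{equation}\label{liftb}
\sigma_j'\|U_j\|\le\sqrt\ell/\eta_j,\qquad\sigma_j'\|U_j\|_\hs\le\sqrt\ell\,\|G_j\|_\hs,\qquad\sigma_j'^2\|S_j\|\le2\ell/\eta_j.
\end{equation}

\begin{lemma}\label{lem:gron}
Let $n\ge1$ and let $L\ge1$ be a continuous semimartingale with $L_{\tau_0}\lesssim1$, drift at most $\omega L$ and variation at most $\omega L^2/n$. If the adapted rate $\omega\ge0$ satisfies $\int\omega\,\dd\tau\lesssim_n1$, then $L_{\tau_1}\lesssim1$ with probability at least $1-2e^{-n}$.
\end{lemma}
\begin{proof}
The process $L^n\exp(-2n\int\omega)$ is a nonnegative local supermartingale. Apply Markov's inequality to it and to $(\int\omega)^n$.
\end{proof}

\subsection{A single resolvent}
\begin{lemma}\label{lem:single}
There is an $\alpha\in(0,1/4]$, depending only on the admissibility constant, such that for admissible $z$ and all $p\ge2$,
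\[
\br{G(z)}-m(z)\lesssim_p\frac{\sqrt p+\gamma\eta(z)^\alpha}{N\eta(z)}.
\]
\end{lemma}
By~\eqref{basic} and $\gamma\le N^{\alpha/4}$ we have
\begin{equation}\label{gam}
\gamma\eta(z)^\alpha\lesssim1+(N\ell(z))^{1/4}.
\end{equation}
Together with $\|G_j\|_\hs^2=|\Im\br{G_j}|/\eta_j$, the lemma therefore gives $\|G_j\|_\hs\lesssim_p\widehat\sigma_j$.

\begin{proof}
In this proof $\eta,\sigma,\theta,\ell$ refer to the characteristic ending at $(\tau_1,z)$. Put $n_\tau=N\ell$, $n=n_{\tau_1}$, $X=\br G-m$, $X'=\br{G^2}-m'$ and $b=\sqrt p+\gamma\eta(\tau_1)^\alpha$. It suffices to show that $N\eta|X|\lesssim b$ at time $\tau_1$ with probability at least $1-2e^{-p}$, for every $p\ge2$.

Assume first that $n\ge C_0\sqrt p$ for a large $C_0$. Let $\kappa=\eta^2\br{|G|^4}$ and $\kappa_0=\eta^2\int|g_z|^4\dd\mu_\tau$. The identity $|g_z|^2-\Re g_z^2=2\eta^2|g_z|^4$ gives
\begin{equation}\label{kappa}
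2\kappa=\|G\|_\hs^2-\Re\br{G^2},\qquad2\kappa_0=\sigma^2-\Re m'.
\end{equation}
We have $m'=(m^{-2}-\tau)^{-1}$. With $v=\Im(1/m)$, so that $|v|\sim\rho$, this yields
\[
\kappa_0=\sigma^2\frac{v^2(2\tau+\theta)}{\theta^2+4\tau v^2}\sim\frac{\sigma^2\rho^2}{\theta^2+\rho^2}.
\]
By~\eqref{ito} and $\partial_\tau m'=m'^2$, the variables $y_1=N\eta X$ and $y_2=N\eta^2X'$ have drifts
\[
(m'-\sigma^2+X')y_1+\rl\,\eta\br{G^3},\qquad(2m'-2\sigma^2+X')y_2+2\eta\br{G^3}y_1+3\cdot\rl\,\eta^2\br{G^4},
\]
and variations $\cO(\kappa)$. By~\eqref{kappa}, the restoring force $\Re(m'-\sigma^2)=-2\kappa_0$ thus has the same size as the noise.

Let $L=|y_1|^2+c_1|y_2|^2$ with a small constant $c_1$, and stop the process when $L\ge nn_\tau$. Put $\omega=\rho(\theta+\rho)^{-2}+\sigma^2\delta^{1/2}$, so that $\int\omega\lesssim1$. Before the stopping time, $\|G\|_\hs^2\le2\sigma^2$ and $|X'|+|\kappa-\kappa_0|\lesssim\sigma^2\delta$. Hence
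\[
\eta|\br{G^3}|\le\|G\|_\hs\sqrt\kappa\le C'\kappa_0+C\omega,
\]
where $C'$ does not depend on $c_1$. For small $c_1$, the drift of $L$ is therefore at most $(-2\kappa_0+C\omega)L+C(\kappa_0+\omega)$, and its variation is at most $C(\kappa_0+\omega)L$. Consequently $L^p$ has drift at most
\[
p(-\kappa_0+C\omega)L^p+p(\kappa_0+\omega)(Cp)^p.
\]
Initially $L\lesssim\gamma^2\eta(\tau_0)^2$. Since $\kappa_0\gtrsim1/\theta$ for $\theta\le\rho$, we have $\exp(-\int_{\tau_0}^\tau\kappa_0)\lesssim(\theta(\tau)/\eta(\tau_0))^{2\alpha}$ for some $\alpha\in(0,1/4]$. Also $\eta(\tau_0)\lesssim\rho\lesssim1$. Gronwall's inequality gives
\begin{equation}\label{Lp}
L_\tau\bm1(\text{not stopped by time }\tau)\lesssim_pp+\gamma^2\eta(\tau)^{2\alpha}.
\end{equation}
The drift of $(L/n_\tau)^p$ is at most $Cp\sigma^2n_\tau^{-p}(L^p+(Cp)^p)$, and the right side of~\eqref{Lp} is at most $n_\tau\delta b^2/n$. Hence the stopped process $(L/n_\tau)^p$ has expectation at most $(Cb^2/n)^p$. The probability of stopping is then at most $(Cb^2/n^2)^p\le e^{-p}$, by~\eqref{gam}. Together with~\eqref{Lp} this proves the claim.

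If $n<C_0\sqrt p\le N/2$, lift $z$ to the level $C_0\sqrt p/N$. At the lifted point, with probability at least $1-2e^{-p}$, both $N\eta|X|$ and $N\eta|\Im\br G|$ are $\cO(\sqrt p)$. The latter quantity increases with $\eta$. So at height $y$ on the vertical segment we have $|X'|\le\|G\|_\hs^2+\sigma^2\lesssim\sqrt p/(Ny^2)$, and we integrate in $y$. If $C_0\sqrt p>N/2$, use $|X|\le2/\eta$.
\end{proof}

\subsection{Operator norms}
Fix $\ell\ge1/N$ and put $n=N\ell$. For $Y\ne0$ define $\nu(Y)>\|Y\|$ by
\[
\Tr Y^*Y(\nu(Y)^2-Y^*Y)^{-1}=n,
\]
and set $\nu(0)=0$. The next lemma is proved in Appendix~\ref{app:add}.

\begin{lemma}\label{lem:nu}
The function $\nu$ is a norm and is smooth away from $0$. It is increasing in the singular values, and
\begin{equation}\label{nu}
\max\{\|Y\|^2,\|Y\|_\hs^2/\ell\}\le\nu(Y)^2\le\|Y\|^2+\|Y\|_\hs^2/\ell.
\end{equation}
Let $\Xi$ be a GOE/GUE matrix and let $Y\neq0$, $P$, $Q$ be deterministic. For $Z=P\Xi Q$,
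\begin{equation}\label{hessa}
\E|D\nu(Y)[Z]|^2\lesssim\frac{\|P\|^2\|Q\|^2}N,\qquad\E D^2\nu(Y)[Z,Z]\lesssim\frac{\ell\,\nu(P)^2\nu(Q)^2}{\nu(Y)}.
\end{equation}
For $Z=P\Xi Y+Y\Xi Q$,
\begin{equation}\label{hessb}
\E D^2\nu(Y)[Z,Z]\le(\|P\|_\hs^2+\|Q\|_\hs^2)\nu(Y)+C(\nu(P)+\nu(Q))\Bigl[\ell(\|P\|+\|Q\|)\nu(Y)+|\br{YQ^*}|\Bigr].
\end{equation}
\end{lemma}
In particular, $\nu(UV)\le\|U\|\nu(V)$ and $|\br{UV}|\le\ell\,\nu(U)\nu(V)$. It is essential that the first term in~\eqref{hessb} has coefficient exactly one.

\begin{lemma}\label{lem:op}
Let $1/N\le\ell\le\eta_*$, and let $z_j$ be admissible at time $\tau_1$ with $\ell_j\ge\ell$. With probability at least $1-2e^{-N\ell}$, for all $i<j$,
\[
\|K_{[i,j]}\|+\ell^{-1/2}\|K_{[i,j]}\|_\hs+\ell^{-1}|\br{K_{[i,j]}}|\lesssim\sigma_i\sigma_j\ell^{-(j-i)/2}.
\]
\end{lemma}
\begin{proof}
Run the characteristics ending at the $z_j$ and put $Y_{ij}=\ell^{(j-i)/2}K_{[i,j]}/(\sigma_i\sigma_j)$ for $i\le j$. For $i<j$ we call $Y_{ij}$ a \emph{block} of degree $j-i$. We include the blocks in which some parameters are replaced by their complex conjugates. Summing over this finite family, define
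\[
L=1+\sum_Y\Bigl[\nu(Y)^{4k/\deg Y}+\bigl(|\br Y|/\ell\bigr)^{4k/\deg Y}\Bigr].
\]
We verify the assumptions of Lemma~\ref{lem:gron}.

\emph{Initial value.} We have $\gamma\sqrt\ell\le1$ and $\sigma_j\gtrsim1$, so the bound $\|K\|\lesssim\gamma$ suffices except in three cases. These are the trace in degrees one and two and the Hilbert--Schmidt norm in degree one. The corresponding deterministic terms $\br{M_{[1,2]}}$, $\br{M_{[1,3]}}$ and that of $\|K_{[1,2]}\|_\hs^2$ are
\[
0,\qquad m_2\br{A_1A_2}\int g_{z_1}g_{z_3}\dd\mu_{\tau_0}=\cO(\sigma_1\sigma_3),\qquad\sigma_1^2\sigma_2^2\br{A_1A_1^*}.
\]
The errors are $\cO(\gamma/N)=\cO(\sqrt\ell)$ by Lemma~\ref{lem:init}. Thus $L_{\tau_0}\lesssim1$.

\emph{The rate.} Put $\varepsilon_j=|X_j|/(\sigma_j\sqrt\ell)$ and $\varepsilon=\max_j\varepsilon_j$. With $n_j=N\ell_j\ge n\delta_j^{-2}$, Lemma~\ref{lem:single} and~\eqref{gam} give
\begin{equation}\label{eps}
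\varepsilon_j\lesssim_{Cn}\frac{\sqrt n+n_j^{1/4}}{\sqrt{nn_j}}\lesssim\delta_j^{1/2},\qquad\|G_j\|_\hs^2\le(1+\varepsilon_j)\sigma_j^2.
\end{equation}
By~\eqref{int} and Minkowski's inequality, the rate
\[
\omega=(1+\varepsilon)^2\Bigl(\sum_{i,j}\sigma_i\sigma_j\delta_j+\sum_j\varepsilon_j\sigma_j^2\Bigr)
\]
satisfies $\int\omega\lesssim_n1$.

\emph{The equation.} All blocks are treated alike, so consider $Y=Y_{1k}$, of degree $a$. Let $P_i=\sigma_i^2Y_{1i}$ and $Q_j=\sigma_j^2Y_{jk}$, so that $P_1=G_1$ and $Q_k=G_k$. From~\eqref{ito},
\begin{equation}\label{dY}
\begin{split}
\dd Y={}&-\tfrac12(\sigma_1^2+\sigma_k^2)Y\dd\tau-\sum_i\sigma_i^{-2}P_i\,\dd H\,Q_i\\
&+\Bigl[\sum_i\sigma_i^{-2}X_iP_iQ_i+\sum_{i<j}\br{Y_{ij}}P_iQ_j+\frac\rl N\sum_{i\le j}P_iY_{ij}^tQ_j\Bigr]\dd\tau.
\end{split}
\end{equation}
With $\Lambda=L^{1/(4k)}$, a block of degree $r$ has $\nu\le\Lambda^r$ and normalised trace at most $\ell\Lambda^r$. The degrees in each term of~\eqref{dY} add up to $a$. In the intermediate bounds we therefore omit the powers of $\Lambda$. Since $\sigma_i^2\lesssim1/\eta_i\le\sigma_i\delta_i/\sqrt\ell$, we have
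\begin{equation}\label{PQ}
\|P_i\|+\|Q_i\|+\|G_i\|\lesssim\frac{\sigma_i\delta_i}{\sqrt\ell},\qquad\nu(P_i)+\nu(Q_i)\lesssim(1+\varepsilon)\frac{\sigma_i}{\sqrt\ell}.
\end{equation}
Except for $P_1$ and $Q_k$, the first bound also holds for $\nu$. For each $i$, at least one of $\sigma_i^{-2}P_i$ and $\sigma_i^{-2}Q_i$ is a block.

\emph{The norm.} By~\eqref{PQ}, the three kinds of terms in the square bracket of~\eqref{dY} have $\nu$-norm at most a constant times
\[
(1+\varepsilon)\varepsilon_i\sigma_i^2,\qquad(1+\varepsilon)\sigma_i\sigma_j\delta_j,\qquad(1+\varepsilon)\sigma_i\sigma_j\delta_j/n.
\]
For $i=j$ in the last term we used $Y_{ii}=\sigma_i^{-2}G_i$. All three are $\cO(\omega)$. By~\eqref{hessa}, the variation of $\nu(Y)$ is $\cO(\sum_i\sigma_i^2\delta_i^2/n)$.

It remains to bound the It\^o correction. A noise term with $1<i<k$ contributes $\cO(\sigma_i^2\delta_i^2/\nu(Y))$ by~\eqref{hessa}. The outer terms $G_1\dd H\,Y+Y\dd H\,G_k$ contribute $\cO((1+\varepsilon)^2(\sigma_1^2+\sigma_k^2)/\nu(Y))$. As $D^2\nu$ is nonnegative, the Schwarz inequality bounds all cross terms involving some $1<i<k$ by $\cO(\omega/\nu(Y))$. For the outer terms alone we use~\eqref{hessb}. The identity $G_kG_k^*=(G_k-G_k^*)/(z_k-\bar z_k)$ expresses $\br{YG_k^*}$ through the traces of two blocks, so $|\br{YG_k^*}|\lesssim\ell/\eta_k\le\sqrt\ell\,\sigma_k\delta_k$. By~\eqref{eps} and~\eqref{PQ}, the outer terms thus give the drift at most $\frac12(\sigma_1^2+\sigma_k^2)\nu(Y)+\cO(\omega)$. The main term cancels the first term of~\eqref{dY}. Restoring $\Lambda$, we find that $\nu(Y)$ has drift at most $C\omega\Lambda^{2a}/\nu(Y)$ and variation at most $C\omega\Lambda^{2a}/n$.

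\emph{The trace.} The pair $(i,j)=(1,k)$ contributes $\br{G_1G_k}\br Y$. By~\eqref{eps}, $|\br{G_1G_k}|\le\frac12(\sigma_1^2+\sigma_k^2)+\omega$, which is again compensated by the first term of~\eqref{dY}. All other terms in the square bracket have normalised trace $\cO(\ell\omega)$, by~\eqref{PQ} and $|\br{UV}|\le\ell\nu(U)\nu(V)$. The variation of $\br Y/\ell$ is at most $Cn^{-2}\sum_i\sigma_i^{-4}\|Q_iP_i\|_\hs^2\lesssim\omega/n^2$. So $|\br Y|^2/\ell^2$ has drift at most $C\omega\Lambda^{2a}$ and variation at most $C\omega\Lambda^{4a}/n$.

Since $4k/a\ge4$, the function $L$ is twice differentiable. It has drift at most $C\omega L$ and variation at most $C\omega L^2/n$. Lemma~\ref{lem:gron} and~\eqref{nu} complete the proof.
\end{proof}

\begin{proof}[Proof of~\eqref{size}]
Let $1\le s\le\eta_*/\eta$ and lift all parameters to the level $\ell=s\eta$. Lemma~\ref{lem:op} applies to the lifted chain with probability at least $1-2e^{-sN\eta}$. Write $K=(1+U_1)K''(1+U_k)$, and expand the inner resolvents of $K''$ by the second formula in~\eqref{lift}. This expresses $K''$ as a sum of products of lifted subchains separated by factors $S_j$. Each $S_j$ costs $\sigma_j'^2\|S_j\|\lesssim s$. The trace of a product with at least two subchains is bounded by using the Hilbert--Schmidt norm on two of them. Hence
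\[
\|K''\|+\ell^{-1/2}\|K''\|_\hs+\ell^{-1}|\br{K''}|\lesssim s^C\sigma_1'\sigma_k'\ell^{-a/2}.
\]
We now use~\eqref{liftb}, together with $\|U_1K''\|_\hs\le\|U_1\|_\hs\|K''\|$, $|\br{U_1K''}|\le\|U_1\|_\hs\|K''\|_\hs$ and $|\br{U_1K''U_k}|\le\|U_1\|_\hs\|U_k\|_\hs\|K''\|$. On the same event we obtain the three bounds~\eqref{size}, with $s^C$ in place of $\fw$ and $\sigma_j+\|G_j\|_\hs$ in place of $\widehat\sigma_j$.

Integrating this tail in $s$ produces the factor $\fw$ in $L^p$. Beyond $s=\eta_*/\eta$ we use the deterministic bound $N^C$. Its contribution $N^Ce^{-N\eta_*/p}$ is negligible for moderate $p$. H\"older's inequality and $\|G_j\|_\hs\lesssim_p\widehat\sigma_j$ finish the proof.
\end{proof}

\subsection{Vectors}
\begin{proof}[Proof of~\eqref{sizev}]
We use induction on $a$ and take $\vv=\vx$.

\emph{Step 1.} Let $n\le N\eta$ be moderate, put $\ell=n/N$, and assume $\ell_j\ge\ell$ for all $j$. We claim that $\|K\vx\|\lesssim\sigma_1\eta^{-a/2}$ with probability at least $1-2e^{-n}$. Along the characteristics put
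\[
\vv_i=\eta^{(k-i)/2}\sigma_i^{-1}K_{[i,k]}\vx,\qquad P_i=\eta^{(i-1)/2}\sigma_i\sigma_1^{-1}K_{[1,i]}.
\]
Lemma~\ref{lem:init} gives $\|\vv_1\|\lesssim1$ at time $\tau_0$. For $a=0$ we use the isotropic bound on $G_1^*G_1$, and for $a\ge1$ we use $\gamma\sqrt\eta\le1$.

The following bounds hold in $L^{Cn}$, where $\fw\lesssim1$ and $\widehat\sigma_j\lesssim\sigma_j$. We have $\widetilde\sigma_i\lesssim\sigma_i\sqrt{\eta/\ell}$ and $\widetilde\sigma_j\lesssim\delta_j/\sqrt\eta$. So~\eqref{size}, and the trivial bound when $i=j$, give
\[
\|K_{[i,j]}\|\lesssim\sigma_i\delta_j\ell^{-1/2}\eta^{-(j-i)/2},\qquad\|P_i\|\lesssim\sigma_i\delta_i\ell^{-1/2}\qquad(i\le j).
\]
For $i>1$ we also have $\|P_i\|_\hs\lesssim\sigma_i\delta_i$, and $\|\vv_i\|\lesssim1$ by induction. The bounds~\eqref{eps} remain valid.

By~\eqref{ito}, $\dd\vv_1=-\frac12\sigma_1^2\vv_1\dd\tau-\sum_iP_i\,\dd H\,\vv_i+\bm r\,\dd\tau$, where $\bm r$ consists of three kinds of terms. The term with $X_i$ has norm at most $|X_i|\|P_i\|\|\vv_i\|\lesssim\varepsilon_i\sigma_i^2\|\vv_i\|$. A term with a transpose has norm $\cO(\sigma_i\sigma_j\delta_j\|\vv_j\|/n)$. In the term with $\br{K_{[i,j]}}$ we merge $G_iG_j$ by~\eqref{merge} and apply the induction hypothesis to the resulting shorter chain. Together with~\eqref{size} this gives the bound
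\[
\sigma_j(\sigma_i+\sigma_j)\frac\eta{\max\{\eta_i,\eta_j\}}\lesssim\sigma_j(\sigma_i+\sigma_j)\delta_j^2.
\]
The second summand is needed only for $i=1$, where the first resolvent is merged.

Next, $\E\|P\Xi\vv\|^2\le(\|P\|_\hs^2+\|P\|^2/N)\|\vv\|^2$. So the noise term $i=1$ adds at most $\sigma_1^2(1+\varepsilon_1+\delta_1^2/n)\|\vv_1\|^2$ to the drift of $\|\vv_1\|^2$. Its main part cancels $-\sigma_1^2\|\vv_1\|^2$. The other noise terms and the cross terms add $\cO(\sum_{i,j}\sigma_i\sigma_j\delta_j)(1+\|\vv_1\|)$. The variation of $\|\vv_1\|^2$ is at most $CN^{-1}\|\vv_1\|^2\sum_i\|P_i\|^2\|\vv_i\|^2$.

Absorb into the rate all random coefficients other than $\|\vv_1\|$. Then $L=1+\|\vv_1\|^2$ satisfies the assumptions of Lemma~\ref{lem:gron} with $\omega\lesssim_n\sum_{i,j}\sigma_i\sigma_j\delta_j+\sum_j\sigma_j^2\delta_j^{1/2}$. This proves the claim.

\emph{Step 2.} For general parameters let $n=sp$ with $1\le s\le(\log N)^2$. Lift to the level $\ell=n/N$ and put $\bar\eta=\max\{\eta,\ell\}$. Step 1 and~\eqref{size} apply to the lifted subchains with $\bar\eta$ in place of $\eta$, outside an event of probability $Ce^{-n}$. Here $\widetilde\sigma_j'\lesssim\sigma_j'\sqrt{\bar\eta/\ell}$. By~\eqref{lift}, $K\vx$ is $1+U_1$ times a sum of terms
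\[
K'_{[1,j_1]}S_{j_1}K'_{[j_1,j_2]}\cdots S_{j_r}K'_{[j_r,k]}\vx,\qquad1<j_1<\dots<j_r\le k,\quad r\ge0.
\]
If $r\ge1$, the left end contributes $\sigma_1'\sqrt{\bar\eta/\ell}$. By~\eqref{liftb}, the last $S_j$ contributes $\sqrt{\ell/\bar\eta}\cdot\bar\eta/\eta$, and every other $S_j$ contributes $\bar\eta/\eta$. Thus
\[
\|K\vx\|\lesssim(\bar\eta/\eta)^C(\sigma_1+\sqrt\ell/\eta_1)\eta^{-a/2}
\]
with probability at least $1-Ce^{-sp}$. Integration in $s$ gives~\eqref{sizev}, since the remaining contribution $N^Ce^{-(\log N)^2}$ is negligible.
\end{proof}

\section{Proof of the local law with a Gaussian component, Proposition~\ref{prop:flow}}

We need three properties of $M$, proved in Appendix~\ref{app:add}.

\begin{lemma}\label{lem:M}
\textup{(i)} Linear identities between chains or their traces that hold for every Hermitian matrix, such as~\eqref{merge}, also hold for the deterministic approximations.

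\textup{(ii)} Along characteristics, $\partial_\tau M_{[1,k]}=\sum_{i<j}\br{M_{[i,j]}}M_{[1,i][j,k]}$, where the last factor approximates $K_{[1,i]}K_{[j,k]}$.

\textup{(iii)} Let the parameters be admissible with $\eta_j\gtrsim\eta$, and let the observables be traceless. Then $|\br{M_{[i,j]}}|\lesssim\sigma_i\sigma_j\eta^{1-(j-i)/2}$ for $i<j$. Moreover $\|M_{[1,i][j,k]}\|\lesssim\sigma_i\sigma_j\eta^{-(k-1-j+i)/2}$ for $i\le j$.
\end{lemma}

We prove~\eqref{flowlaw} by induction on $k$, first the averaged and then the isotropic bound. All estimates are in $L^p$. Products are estimated by H\"older's inequality, and we omit the factors $\fw$. Martingales are bounded by the Burkholder--Davis--Gundy inequality, whose constant is $C\sqrt p$.

\subsection{Averaged bound}
For $i\le j$ let $K^{(j,i)}=K_{[j,k]}A_kK_{[1,i]}$, and put $\Delta=\br{(K-M)A_k}$. First lift the parameters, one at a time, to the level $\sqrt p/N$. The derivative of $\Delta$ in $z_j$ is $\br{K^{(j,j)}-M^{(j,j)}}$. At height $y$ on the vertical segment, \eqref{size} and Lemma~\ref{lem:M} bound it by
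\[
\widehat\sigma_j^2\eta^{1-k/2}\lesssim\frac{\sqrt p}{Ny^2}\,\eta^{1-k/2}.
\]
The integral over $y\gtrsim\eta$ is of the required size. We may thus assume $N\ell_j\ge\sqrt p$, so that $\widehat\sigma_j\lesssim\sigma_j$ along the characteristics. By~\eqref{ito} and Lemma~\ref{lem:M},
\[
\begin{split}
\dd\Delta=-\sum_i\br{K^{(i,i)}\dd H}+\Bigl[&\sum_iX_i\br{K^{(i,i)}}+\sum_{i<j}\bigl(\br{K_{[i,j]}}\br{K^{(j,i)}}-\br{M_{[i,j]}}\br{M^{(j,i)}}\bigr)\\
&+\frac\rl N\sum_{i\le j}\br{K_{[i,j]}^tK^{(j,i)}}\Bigr]\dd\tau.
\end{split}
\]
The initial value is $\cO(\gamma/N)$, and $\gamma\le\eta^{-1/2}$. By~\eqref{size}, the martingale has variation $\cO(N^{-2}\eta^{1-k}\sum_i\sigma_i^2/\eta_i)$. By~\eqref{int} it contributes $\sqrt p\,N^{-1}\eta^{-k/2}$.

The term with $X_i$ is bounded by $(\sqrt p+\gamma\eta_i^\alpha)N^{-1}\eta^{1-k/2}\sigma_i^2/\eta_i$. In the second sum we telescope the difference. In the factor that is replaced by its error, we merge $G_i$ and $G_j$ inside the trace. This leaves an averaged chain with fewer than $k$ observables, to which the induction hypothesis applies. The other factor is bounded by~\eqref{size} or Lemma~\ref{lem:M}. The result is
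\[
\frac{\sqrt p}N\eta^{1-k/2}\frac{\sigma_i\sigma_j}{\max\{\eta_i,\eta_j\}}\le\frac{\sqrt p}N\eta^{1-k/2}\Bigl(\frac{\sigma_i^2}{\eta_i}+\frac{\sigma_j^2}{\eta_j}\Bigr).
\]
By the Schwarz inequality, the terms with transposes are at most $N^{-1}\eta^{1-k/2}\sigma_i\sigma_j(\eta_i\eta_j)^{-1/2}$ for $i<j$, and $N^{-1}\eta^{(1-k)/2}\sigma_i^2\eta_i^{-1/2}$ for $i=j$. By~\eqref{int} and $\gamma\eta^\alpha\le1$, each drift term integrates to $\cO(\sqrt p\,N^{-1}\eta^{-k/2})$.

\subsection{Isotropic bound}
Put $\Delta=\br{\vx,(K-M)\vy}$ and $\varphi=\sqrt{p/(N\eta)}$. This time we lift to the level $p/N$. By~\eqref{sizev},
\[
|\br{\vx,K_{[1,j]}K_{[j,k]}\vy}|\le\|K_{[1,j]}^*\vx\|\|K_{[j,k]}\vy\|\lesssim\frac p{Ny^2}\,\eta^{-a/2}
\]
at height $y$ on the vertical segment, and the same holds for $M$. So the lift costs $\varphi^2\eta^{-a/2}\le\fw\varphi\eta^{-a/2}$. After the lift, the bracket in~\eqref{sizev} is $\cO(\sigma_1)$.

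We use~\eqref{ito} again. The initial value is $\cO(\gamma/\sqrt N)=\cO((N\eta)^{-1/2})$. The martingale has variation $\cO(N^{-1}\eta^{-a}\sum_i\sigma_i^4)$, so it contributes $\varphi\eta^{-a/2}$. After division by $\eta^{-a/2}$, the drift terms are bounded by
\[
\frac{\sqrt p+\gamma\eta_i^\alpha}N\frac{\sigma_i^2}{\eta_i},\qquad\Bigl(\frac{\sqrt p}N+\varphi\eta\Bigr)\frac{\sigma_i\sigma_j}{\max\{\eta_i,\eta_j\}},\qquad\frac1N\frac{\sigma_i\sigma_j}{\sqrt{\eta_i\eta_j}}.
\]
For the middle bound we telescoped and merged as before. Its two summands come from the averaged law for $\br{K_{[i,j]}}$ and from the isotropic law for the shorter chain $K_{[1,i]}K_{[j,k]}$. The last bound uses~\eqref{sizev} and the operator norm of $K_{[i,j]}$. All terms integrate to $\cO(\varphi)$. This proves~\eqref{flowlaw}.

\subsection{General observables}
Split each $B_j$ into $\br{B_j}I$ and a traceless part. In a term with $a'\ge a$ traceless factors, remove the $k-a'$ identities by~\eqref{merge}, at a cost of $C/\eta$ each. Then~\eqref{flowlaw} gives the claim, since $\eta\lesssim1$. For an averaged chain with $a'=0$, merge $k-1$ times and use Lemma~\ref{lem:single}. In case (G) we have $\eta_*=1/4$, so larger values of $\min_j\eta_j$ are covered by taking $\eta=1/4$.\qed

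\section{Proof of the comparison, Proposition~\ref{prop:comp}}

\subsection{A priori bounds}
For every Wigner matrix, every subchain and deterministic unit vectors,
\begin{equation}\label{apriori}
\br{\vu,(\widehat K-\widehat M)\vv}\prec(N\eta)^{-1/2},\qquad\eta\ge1/N.
\end{equation}
For $\eta\ge\eta':=N^{-1+\epsilon}$ this is Theorem~\ref{thm:old}. For smaller $\eta$, raise all parameters below height $\eta'$ to that height and expand by the second formula in~\eqref{lift}, where now $\|S_j\|\le2N^\epsilon\eta'$. Theorem~\ref{thm:old} applied to $K'^*K'$ gives $\|\widehat K'\vv\|\prec\eta'^{-1/2}$ for each raised subchain. Summing over a basis gives $\|\widehat K'\|\prec N^{\epsilon/2}/\eta'$. Hence $\br{\vu,\widehat K\vv}\prec N^{C\epsilon}$, and $\epsilon$ is arbitrary.

Up to a factor $N^{C\epsilon}$, the bound~\eqref{apriori} persists uniformly when one entry of the matrix is changed by at most $N^{-1/2+\epsilon}$. To see this, expand each resolvent to a high fixed order in this change and bound the remainder using $\|G\|\le N$.

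Let $Y$ be the real or imaginary part of $\Delta^\av/\cE^\av$ or of $\Delta^\iso/\cE^\iso-Y_\lin$. Let $\partial$ stand for a derivative in $w_{ab}$ or $w_{ba}$; from now on $a,b$ are matrix indices. An \emph{inner factor} is an entry of some $\widehat K$ or $\widehat K^*$ with both indices in $\{a,b\}$. A \emph{boundary factor} $\fv_a$ is $\br{\vx,\widehat K\bm e_a}$, $\br{\bm e_a,\widehat K\vy}$ or the conjugate of one of these. A superscript $0$ indicates that $\widehat K$ is replaced by $\widehat M$.

In the averaged case, $\partial^rY$ is a bounded linear combination of products of $r$ inner factors. In the isotropic case and for $r\ge2$, it is $\sqrt{N\eta}$ times such a combination of products of two boundary factors and $r-1$ inner factors. For $r=1$, because we subtracted $Y_\lin$, it is a combination of terms
\begin{equation}\label{dYiso}
\sqrt{N\eta}\,(\fv_a\fv_b-\fv_a^0\fv_b^0).
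\end{equation}
Each product contains each of the indices $a,b$ exactly $r$ times. Let $u_a$ be the sum of all $|\fv_a^0|$, so that $\sum_au_a^2\lesssim1$. In both cases~\eqref{apriori} gives
\begin{equation}\label{der}
\partial Y\prec1,\qquad\partial^rY\prec1+\sqrt N(u_a^2+u_b^2)\quad(r\ge2).
\end{equation}

\subsection{Interpolation}
Fix a small $\delta_0=\delta_0(k)>0$. If $\eta\ge N^{-\delta_0}$, let $\widetilde W$ be Gaussian, as in case (G). If $\eta<N^{-\delta_0}$, use case (D) with $\delta_1$ so small that $\eta_*\ge N^{-\delta_0}$. Take $w_{ab}'=\chi_{ab}w_{ab}/\sqrt q$, where $q=(1-T)^3$ and the $\chi_{ab}$, $a\ge b$, are independent Bernoulli variables of mean $q$. Then $W'$ is a Wigner matrix. The entries of $\widetilde W=H_1$ have the same moments as those of $W$ up to order three, and their rescaled fourth moments differ by $\cO(T)$.

Let $h=\fw\sqrt p$ be the bound from Proposition~\ref{prop:flow}, and let $L$ be a large constant. Choose a smooth nondecreasing $\phi$ with $\phi(s)\le s$, equal to $s$ on $[0,L]$ and constant beyond $L+1$. Its derivatives can be bounded independently of $L$. Define
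\[
F=\exp\bigl(p\,\phi(\log(1+Y^2/h^2))\bigr).
\]
Then $1\le F\le e^{p(L+1)}\le N^C$, and the $r$-th derivative of $F$ in $Y$ is $\cO(p^{r/2}F)$. Proposition~\ref{prop:flow} and Lemma~\ref{lem:init} give $\E F(\widetilde W)\le C^p$. Here we used that $Y_\lin$ is Gaussian with bounded variance in case (G), and that $Y_\lin\prec N^{-\delta_0/2}$ in case (D). We shall prove
\begin{equation}\label{goal}
\E F(W)\le C^p,\qquad\text{with $C$ independent of $L$.}
\end{equation}
For large $L$, Markov's inequality then gives $\Prob(|Y|>e^{L/2}h)\le e^{-p}$. This holds for all $2\le p\le D'\log N$ and any fixed $D'$, and $\|Y\|_{L^2}\le N^C$. Truncating $Y$ at the level corresponding to $D'\log N$ and integrating the tail yields $Y=\cO_p(h)$, which is the proposition.

For $s\in[0,1]$, let $W^s$ be the Wigner matrix whose entries independently follow the law of $w_{ab}$ with probability $s$ and that of $\widetilde w_{ab}$ otherwise. Then $\partial_s\E F(W^s)$ is the sum over $a\ge b$ of the change in $\E F$ when the law of the entry $(a,b)$ is switched. We Taylor expand in this entry around zero.

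In a derivative of $F$ of order $r\le5$, at most two derivatives of $Y$ have order two or more. So~\eqref{der} gives
\begin{equation}\label{derF}
\partial^rF\prec F\,\bigl(1+N(u_a^2+u_b^2)\bigr),\qquad\sum_{a,b}|\partial^rF|\prec N^2F.
\end{equation}
Changing one entry by $N^{-1/2+\epsilon}$ changes $F$ by a factor $1+o(1)$, so~\eqref{derF} also controls the Taylor remainders. Exceptional events contribute $\cO(N^{-1})$ in total, because $F$ and its derivatives are polynomially bounded. Diagonal entries are negligible, since $N^{-3/2}\sum_a|\partial^3F|\prec N^{-1/2}F$ by~\eqref{der}.

Finally, we put the entry of $W^s$ back into the Taylor coefficients of orders three and four. The entry is centred and independent of the others, so the error is again of fifth order. Altogether,
\begin{equation}\label{interp}
\partial_s\E F=\sum_{r=3,4}N^{-r/2}\sum_{i+j=r}c_{ij}\E\sum_{a>b}\partial_{ab}^i\partial_{ba}^jF+\cO(N^{-1/3}\E F),
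\end{equation}
where the $c_{ij}$ are bounded multiples of the differences of the rescaled moments.

In case (D) the terms with $r=3$ vanish, and $c_{ij}=\cO(T)$ for $r=4$. By~\eqref{derF} we get $|\partial_s\E F|\le\E F$, which proves~\eqref{goal}.

\subsection{Large $\eta$}
Let $\eta\ge N^{-\delta_0}$. We show that, with very high probability, the sums in~\eqref{interp} including their prefactors are $\cO(pF)$. Gronwall's inequality then gives~\eqref{goal}.

Write $\tO$ for bounds up to a factor $N^{C\delta_0}$, with $C=C(k)$. For small $\delta_0$, terms of size $\tO(N^{-1/2})$ are negligible, even after multiplication by powers of $p$. We have $\|\widehat K\|=\tO(1)$. By~\eqref{apriori}, each inner or boundary factor differs from its deterministic value by $\tO(N^{-1/2})$. In particular, all of them are $\cO(1)$. We write $\fd_a$ for a diagonal inner factor.

\emph{Averaged case.} For $r=4$, a term containing $\partial Y$ has an off-diagonal factor, and $N^{-2}\sum_{a,b}|\widehat K_{ab}|=\tO(N^{-1/2})$. The remaining terms are $F'\partial^4Y$ and $F''(\partial^2Y)^2$, which are $\cO(pF)$. For $r=3$, each product either has three off-diagonal factors or has the form $\fd_a\widehat K_{ab}\fd_b$. In the first case its sum over $a>b$ is $\tO(N)$, because $\sum_{a,b}|\widehat K_{ab}|^2=\tO(N)$. The same bound holds in the second case, because triangular truncation increases the operator norm by at most a factor $C\log N$~\cite{KP}. Both are negligible after multiplication by $N^{-3/2}$.

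\emph{Isotropic case.} Put $v_a=u_a+N^{-1/2}$. Then $\sum_av_a^2\lesssim1$, and
\[
\fv_a=\tO(v_a),\qquad\partial Y=\tO(v_a+v_b),\qquad\partial^rY=\tO\bigl(\sqrt N(v_a^2+v_b^2)\bigr)\quad(r\ge2).
\]
For $r=4$, these bounds make every term $\tO(N^{-1/2})$ except $F''(\partial^2Y)^2$. For that term we use $N^{-2}\sum_{a,b}|\partial^2Y|^2\lesssim\sum_{\fv}\sum_a|\fv_a|^4\lesssim1$.

For $r=3$, the term $(\partial Y)^3$ contributes $\tO(N^{-1/2})$. So does every product with an off-diagonal inner factor, since $\sum_b|\widehat K_{ab}|=\tO(\sqrt N)$. Up to exchanging $a$ and $b$ and bounded coefficients, what remains is
\[
\frac{F'}N\sum_{a>b}\fv_a\fd_a\fd_b\fv_b\qquad\text{and}\qquad\frac{F''}N\sum_{a>b}\fv_a\fv_a\fd_b\,\partial Y.
\]
Repeated symbols may denote different factors. In both sums we may replace $\fd$ by $\fd^0$ with a negligible error. For any deterministic bounded sequence $c_b$, the bound~\eqref{apriori} gives
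\begin{equation}\label{resum}
\sum_bc_b(\fv_b-\fv_b^0)=\tO(1).
\end{equation}
We use~\eqref{resum} for $\cO(N)$ sequences only, so it holds for all of them simultaneously.

In the first sum, \eqref{resum} lets us replace $\fv_b$ by $\fv_b^0$ and then $\fv_a$ by $\fv_a^0$. Each replacement changes the sum by $\tO(\sqrt N)$. The resulting deterministic sum is $\cO((\sum_au_a)^2)=\cO(N)$, so this term is $\cO(\sqrt p\,F)$. In the second sum, write the bracket in~\eqref{dYiso} as $(\fv_a-\fv_a^0)\fv_b+\fv_a^0(\fv_b-\fv_b^0)$. Then~\eqref{resum} gives $\sum_{b<a}\fd_b^0\,\partial Y=\tO(\sqrt N)$. Since $\sum_a|\fv_a|^2=\tO(1)$, this term is negligible. The proof of~\eqref{goal} is complete.\qed

\appendix
\section{Additional proofs}\label{app:add}

\begin{proof}[Proof of Lemma~\ref{lem:nu}]
For a matrix $Y$ let $\bY=\bigl(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\bigr)$, and define $\bZ$ likewise. If $\|Y\|<1$, put $\bS=(1-\bY)^{-1}$ and
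\[
f(Y)=\tfrac12\Tr(\bS-1)=\sum_j\frac{s_j^2}{1-s_j^2},
\]
where the $s_j$ are the singular values of $Y$. The function $f$ is convex, and $\nu$ is the Minkowski functional of $\{f\le n\}$. Thus $\nu$ is a norm, smooth away from $0$ by the implicit function theorem. Monotonicity and~\eqref{nu} follow from the definition. In particular $\nu(Z)\le\sqrt2\|Z\|_F$. So the gradient of $\nu$ has Frobenius norm at most $\sqrt2$, which gives the first bound in~\eqref{hessa}.

By homogeneity assume $\nu(Y)=1$. Put
\[
\Phi=Df[Y]=\sum_j\frac{2s_j^2}{(1-s_j^2)^2}\ge2n,\qquad\zeta=D\nu[Z].
\]
Differentiating $f((Y+sZ)/\nu(Y+sZ))=n$ twice in $s$ gives
\begin{equation}\label{implicit}
D^2\nu[Z,Z]=\Phi^{-1}D^2f[Z-\zeta Y,Z-\zeta Y],\qquad D^2f[Z,Z]=\Tr\bS^2\bZ\bS\bZ.
\end{equation}
In terms of the singular values one checks that
\begin{equation}\label{traces}
\begin{gathered}
\|\bY\|_F^2\le2n,\qquad\|\bS\|\le4n,\qquad\Tr\bY^2\bS=2n,\qquad\Tr\bY^2(\bS+\bS^2)=2\Phi,\\
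\bS=1+\bY+\bY^2\bS,\qquad\bS^2=1+2\bY+\bY^2(3-2\bY)\bS^2,\qquad\bY\bS^2=\bY+\bY^2(2-\bY)\bS^2.
\end{gathered}
\end{equation}
In particular $D^2f[Y,Y]\le8n\Phi$. We also use
\begin{equation}\label{wick}
\E\Tr\Xi U\Xi V=N^{-1}\bigl(\Tr U\Tr V+\rl\Tr U^tV\bigr).
\end{equation}

Let $Z=P\Xi Q$. By~\eqref{wick}, $\E D^2f[Z,Z]$ is bounded by a finite sum of terms $N^{-1}\|U_1\bS U_2\|_\tr\|U_3\bS^2U_4\|_\tr$. The $U_i$ are $P$, $Q$ or their adjoints, padded with zeros, and each of $P,Q$ occurs twice. By~\eqref{traces} and~\eqref{nu}, the two trace norms are $\cO(n\nu(U_1)\nu(U_2))$ and $\cO(\Phi\nu(U_3)\nu(U_4))$. Moreover $\E\zeta^2D^2f[Y,Y]\lesssim\ell\Phi\|P\|^2\|Q\|^2$. Inserting both bounds into~\eqref{implicit} proves~\eqref{hessa}.

Now let $Z=P\Xi Y+Y\Xi Q$. With $\bG=\diag(P,Q^*)$ and $\bm\Xi=\diag(\Xi,\Xi)$ we have $\bZ=\bG\bm\Xi\bY+\bY\bm\Xi\bG^*$. Put $\fb(U,V)=\E\Tr\bm\Xi U\bm\Xi V$. Then
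\[
\E D^2f[Z,Z]=\fb(\bG^*\bS^2\bG,\bY^2\bS)+\fb(\bG^*\bS\bG,\bY^2\bS^2)+2\Re\fb(\bY\bS\bG,\bY\bS^2\bG).
\]
Applying~\eqref{wick} blockwise gives $|\fb(U,V)|\lesssim N^{-1}\|U\|_\tr\|V\|_\tr$. Let $\Gamma=\nu(P)+\nu(Q)$, so that $\|\bY\bG\|_\tr\lesssim n\Gamma$. By~\eqref{traces},
\[
\E D^2f[Z,Z]=\fb\bigl(\bG^*\bG,\bY^2(\bS+\bS^2)\bigr)+2\Re\fb(\bY\bG,\bY\bG)+\cO(\ell\Phi\Gamma\|\bG\|).
\]
In the two remaining terms, the parts of~\eqref{wick} with a transpose are $\cO(\Phi\|\bG\|^2/N)$ and fit into the error. The two diagonal blocks of $\bY^2(\bS+\bS^2)$ each have trace $\Phi$. So the first term gives exactly $(\|P\|_\hs^2+\|Q\|_\hs^2)\Phi$. The second gives
\[
4N\Re\bigl(\br{YQ^*}\br{Y^*P}\bigr)=\cO\bigl(n\nu(P)|\br{YQ^*}|\bigr).
\]
Finally, $\E\zeta^2\lesssim\|\bG\|^2/N$ and $\E D^2f[Z,Z]\lesssim\ell\Phi\Gamma^2$. By the Schwarz inequality for the form $D^2f$, the terms of~\eqref{implicit} containing $\zeta$ contribute $\cO(\ell\Gamma\|\bG\|)$. This proves~\eqref{hessb}.
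\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
Fix $N$ and the spectral parameters, and consider GUE matrices of dimension $NN'$ with observables $B_j\otimes I_{N'}$. By Theorem~\ref{thm:old}, the chains tested against $B\otimes I_{N'}$ converge boundedly in probability to $\br{MB}$ as $N'\to\infty$. This proves (i). Taking the expectation of~\eqref{ito} in case (G) and passing to the limit proves (ii).

For (iii), note that~\eqref{M} is linear in each function $g_{z_j}$. By (i), both quantities are given by~\eqref{M} with one function replaced by $g_{z_i}g_{z_j}$, whose $L^1(\mu_\tau)$ norm is at most $\sigma_i\sigma_j$. Let $r$ be the resulting number of functions. Expand the free cumulants into moments. A moment of $r'$ functions is $\cO(\eta^{1-r'})$ by~\eqref{basic}, and it is $\cO(\sigma_i\sigma_j\eta^{1-r'})$ if it contains $g_{z_i}g_{z_j}$. The term indexed by $\pi$ is therefore $\cO(\sigma_i\sigma_j\eta^{|\pi|-r})$. Now $|\pi|+|\pi^c|=r+1$, and a traceless observable cannot form a singleton of $\pi^c$. With $a'$ observables, this gives $|\pi^c|\le a'/2$ for the trace and $|\pi^c|\le1+a'/2$ for the matrix.
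\end{proof}

The remaining proofs use a contour formula. For $0<r\le1/2$, let $\Gamma_r$ be the positively oriented curve at distance $r$ from $[-2,2]$. Put $\psi(w)=(1-(2+r)^2/w^2)^J$ with a fixed integer $J$. For $x$ inside $\Gamma_r$ and $\dist(z,[-2,2])\ge2r$, Cauchy's formula for the exterior domain gives
\begin{equation}\label{contour}
g_z(x)=\frac1{2\pi\ii\,\psi(z)}\oint_{\Gamma_r}\frac{\psi(w)g_w(x)}{z-w}\dd w=-\frac1{z\psi(z)}+\frac1{2\pi\ii\,z\psi(z)}\oint_{\Gamma_r}\frac{w\psi(w)g_w(x)}{z-w}\dd w.
\end{equation}
Here $|\psi(z)|\gtrsim r^J$, and $|\psi(w)|\lesssim r^{-C}|\Im w|^J$ on $\Gamma_r$. The formula applies to resolvents when the spectrum lies inside $\Gamma_r$. By linearity it also applies to $M$.

\begin{proof}[Proof of Lemma~\ref{lem:init}]
In case (G) we have $G=-1/z=m_0(z)$, and all errors vanish. Consider case (D). A bounded $z$ at distance $d'$ from the support of $\mu_{\tau_0}$ has $\sigma(z)^2\gtrsim d'^{-1/2}$. So admissible points have $d'\gtrsim T^2$. Rescale by $\sqrt{\tau_0}$ and take $r=T^3$. With very high probability the spectrum of $W'$ is within $r/2$ of $[-2,2]$, which gives the bound on $\|K\|$.

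Apply~\eqref{contour} with $J=k+4$ to every resolvent, and let $y=\min_j|\Im w_j|$. For $y\ge N^{-1/2}$, Theorem~\ref{thm:old} and a grid argument bound the averaged and isotropic errors by $T^{-1}y^{-J}/N$ and $T^{-1}y^{-J}/\sqrt N$, simultaneously on the contour. The weight $\psi$ absorbs $y^{-J}$. For $y<N^{-1/2}$, the chain and $M$ are $\cO(r^{-C})$ and the weight is $\cO(r^{-C}N^{-2})$. The resulting bounds are uniform in the $z_j$.
\end{proof}

\section{Spectral parameters far from the spectrum}\label{app:far}

We extend~\eqref{final} from $|z_j|\le3$ to all parameters. We work on the event that the spectrum is within $1/4$ of $[-2,2]$. Its complement has negligible probability, so it does not affect Theorem~\ref{thm:main}. It does not affect Corollary~\ref{cor} either, since there $|\Delta|\le N^C\cE$. We use~\eqref{contour} with $r=1/2$ and a large $J$, and again write $y=\min_j|\Im w_j|$.

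Let $d\le1$. Apply the first formula in~\eqref{contour} to each $z_j$ at distance more than $1$ from $[-2,2]$. All parameters then have modulus at most $3$, and their smallest imaginary part is at least $\eta y$. For $y\ge1/N$, \eqref{final} bounds the integrand by $y^{-C}$ times the desired estimate, and $\psi$ absorbs $y^{-C}$. For $y<1/N$, the integrand is $\cO(N^{k+1})$ and the weight is $\cO(N^{-J})$. This proves~\eqref{final} for $d\le1$.

Let $d>1$. Apply the second formula in~\eqref{contour} to every resolvent and expand the product. The constant term in~\eqref{contour} is $\cO(1/d)$, and the integral term has weight $\cO(|\Im w|^J/d^2)$. The product of all the constant terms is deterministic and cancels against the corresponding term of $M$. Every other term contains at least one integral. It therefore has a prefactor $\cO(d^{-k-1})$ in the averaged case and $\cO(d^{-k-2})$ in the isotropic case. It is an integral of errors of chains with parameters on $\Gamma_{1/2}$, whose observables are products of the $B_j$. As before, these integrals are $\cO_p(\sqrt p/N)$ and $\cO_p(\sqrt p\,(1+\Theta)/\sqrt N)$, respectively. This is~\eqref{final} with $\eta$ replaced by $1$.\qed

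\begin{thebibliography}{99}
\bibitem{BBvH} A.~S.~Bandeira, M.~T.~Boedihardjo and R.~van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023).
\bibitem{BSS} J.~Batson, D.~A.~Spielman and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).
\bibitem{BL} L.~Benigni and P.~Lopatto, \emph{Optimal delocalization for generalized Wigner matrices}, arXiv:2007.09585.
\bibitem{BS} P.~Biane and R.~Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields 112 (1998).
\bibitem{BF} P.~Bourgade and H.~Falconet, \emph{Liouville quantum gravity from random matrix dynamics}, arXiv:2206.03029.
\bibitem{BLZ} P.~Bourgade, P.~Lopatto and O.~Zeitouni, \emph{Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices}, arXiv:2312.13335.
\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022).
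\bibitem{CMS} C.~Cacciapuoti, A.~Maltsev and B.~Schlein, \emph{Bounds for the Stieltjes transform and the density of states of Wigner matrices}, Probab. Theory Related Fields 163 (2015).
\bibitem{CEH1} G.~Cipolloni, L.~Erd\H os and J.~Henheik, \emph{Eigenstate thermalisation at the edge for Wigner matrices}, arXiv:2309.05488.
\bibitem{CEH2} G.~Cipolloni, L.~Erd\H os and J.~Henheik, \emph{Out-of-time-ordered correlators for Wigner matrices}, arXiv:2402.17609.
\bibitem{CES-M} G.~Cipolloni, L.~Erd\H os and D.~Schr\"oder, \emph{Mesoscopic central limit theorem for non-Hermitian random matrices}, arXiv:2210.12060.
\bibitem{CES} G.~Cipolloni, L.~Erd\H os and D.~Schr\"oder, \emph{Optimal multi-resolvent local laws for Wigner matrices}, Electron. J. Probab. 27 (2022), arXiv:2112.13693.
\bibitem{CES-R} G.~Cipolloni, L.~Erd\H os and D.~Schr\"oder, \emph{Rank-uniform local law for Wigner matrices}, Forum Math. Sigma 10 (2022).
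\bibitem{CES-T} G.~Cipolloni, L.~Erd\H os and D.~Schr\"oder, \emph{Thermalisation for Wigner matrices}, J. Funct. Anal. 282 (2022).
\bibitem{EKYY} L.~Erd\H os, A.~Knowles, H.-T.~Yau and J.~Yin, \emph{The local semicircle law for a general class of random matrices}, Electron. J. Probab. 18 (2013).
\bibitem{EK} L.~Erd\H os and O.~Kolupaiev, \emph{Beyond normal fluctuations in local laws for Wigner matrices}, arXiv:2609.03924.
\bibitem{ER} L.~Erd\H os and V.~Riabov, \emph{The zigzag strategy for random band matrices}, arXiv:2506.06441.
\bibitem{ESY} L.~Erd\H os, B.~Schlein and H.-T.~Yau, \emph{Wegner estimate and level repulsion for Wigner random matrices}, arXiv:0811.2591.
\bibitem{EYY} L.~Erd\H os, H.-T.~Yau and J.~Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. 229 (2012).
\bibitem{GNT} F.~G\"otze, A.~Naumov and A.~Tikhomirov, \emph{Local semicircle law under fourth moment condition}, arXiv:1904.08723.
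\bibitem{HK} J.~Henheik and A.~Knowles, \emph{Optimal eigenstate thermalization by relabelling}, arXiv:2612.50453.
\bibitem{HL} J.~Huang and B.~Landon, \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab. Theory Related Fields 175 (2019).
\bibitem{KY17} A.~Knowles and J.~Yin, \emph{Anisotropic local laws for random matrices}, Probab. Theory Related Fields 169 (2017).
\bibitem{KY13} A.~Knowles and J.~Yin, \emph{The isotropic semicircle law and deformation of Wigner matrices}, Comm. Pure Appl. Math. 66 (2013).
\bibitem{KP} S.~Kwapie\'n and A.~Pe\l czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. 34 (1970).
\bibitem{Reker} J.~Reker, \emph{Multi-point functional central limit theorem for Wigner matrices}, arXiv:2307.11028.
\bibitem{vSW} P.~von Soosten and S.~Warzel, \emph{Random characteristics for Wigner matrices}, Electron. Commun. Probab. 24 (2019).
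\bibitem{TV} T.~Tao and V.~Vu, \emph{Random matrices: universality of local eigenvalue statistics}, Acta Math. 206 (2011).
\bibitem{WLZ} R.~Wang, L.~C.~Lau and H.~Zhou, \emph{Derandomizing matrix concentration inequalities from free probability}, arXiv:2601.08111.
\bibitem{YY} H.-T.~Yau and J.~Yin, \emph{Delocalization of one-dimensional random band matrices}, arXiv:2501.01718.
\end{thebibliography}
\end{document}
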